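\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\eps}{\epsilon}

\title[Harmonic cones and the circumsphere]{Spherical Radon transforms with centers on hypersurfaces: harmonic cones and the circumsphere of the support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spherical Radon transform in $\rn$ with centers on a hypersurface and free radii. Agranovsky and Quinto conjectured that if a compactly supported $f\neq 0$ integrates to zero over all such spheres, then the hypersurface lies in a harmonic cone. We prove this in every dimension when $\supp f$ meets its circumsphere in a totally disconnected set, or in a set containing two antipodal points, provided that the contact points lying on the hypersurface are nondegenerate. The vertex of the cone is the circumcenter. These conditions hold for all polytopes and for an open dense set of smooth bodies, and $f$ may be any distribution with such a support. The main tool, which needs no condition on the support, locates the complex zeros of the defining polynomial of the hypersurface on the line from any point to a farthest point of $\supp f$. We also give an application to thermoacoustic tomography. The conjecture is not settled in full.
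\end{abstract}

\maketitle

\noindent\textbf{Keywords} -- spherical Radon transforms, injectivity sets, harmonic cones, mirror points

\section{Introduction}

In this paper, we investigate the set, $S(f)$, of points $y\in\rn$ such that a compactly supported distribution, $f\neq0$, integrates to zero over every sphere centered at $y$. A set of centers fails to determine functions from their spherical integrals exactly when it lies in some $S(f)$. A \emph{harmonic cone} is a translate of the zero set of a nonzero homogeneous harmonic polynomial, and every harmonic cone lies in some $S(f)$. Agranovsky and Quinto \cite{AQ96} conjectured that, conversely,
\begin{equation}\label{conj}
S(f)\subset(\text{a harmonic cone})\cup(\text{an algebraic set of dimension at most }n-2).
\end{equation}
They proved this for $n=2$. For $n\geq3$ it is a basic open uniqueness problem of thermoacoustic tomography (TAT) \cite{KK}.

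In \cite{WQ}, Webber and Quinto analyze the transform in which each center carries one radius, depending smoothly on the center. They show that artifacts are governed by mirror points, and they obtain stability when no mirror point falls in the support. The same mechanism governs the transform with centers on a hypersurface, where the mirror is the tangent plane \cite{AQ96,Q06,SU}. Problem \eqref{conj} concerns the remaining situation, in which mirror points do fall in the support and all the data cancel.

In \cite{AVZ}, it is shown that a cone contained in $S(f)$ is harmonic, so the difficulty is to prove that the hypersurface part of $S(f)$ is a cone. In \cite{AQ01}, this is done when $\supp f$ is finite or a union of disjoint balls. In \cite{AK}, finite speed of propagation is used to find line segments in $S(f)$ when the outer boundary of $\supp f$ is convex or $C^2$. In \cite{Ag}, Agranovsky treats ruled surfaces in $\mathbb{R}^3$. He deduces that, for supports with a real analytic, strictly convex outer boundary, the two-dimensional part of $S(f)$ is a union of at most three cones, and he leaves open whether their vertices coincide. To our knowledge, no earlier result gives \eqref{conj} for an open set of smooth supports in any dimension $n\geq3$.

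Our conditions involve only the \emph{contact set}, $K_0$, where $\supp f$ meets the boundary of the smallest ball containing it. In Theorem \ref{main}, we prove \eqref{conj} when $K_0$ is totally disconnected or contains two antipodal points. We assume that the contact points on the hypersurface are nondegenerate, in the sense of Definition \ref{contact}. This assumption is vacuous if $f$ is a function of one sign near each contact point. No convexity, connectedness or smoothness is required of the rest of the support, and the vertex of the cone is the center of the ball. In $\mathbb{R}^3$, in the totally disconnected case, the surface must be a Coxeter system of planes.

The proof has two parts. The hypersurface is the zero set of a polynomial, $P$. First, we show that on the line from any point to a farthest point of $\supp f$, all complex zeros of $P$ lie in the disk which has that segment as a diameter. On lines through the circumcenter, this gives a sign to the ratio of the first two Taylor terms of $P$. Second, we average that ratio over a finite group of symmetries of $K_0$. The average is linear, and a linear function cannot be negative on all of $K_0$. This forces $P$ to be homogeneous.

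Several ingredients are borrowed. Farthest points and their mirror images are used in \cite{AQ96,Ag}. The normalization at a maximum point in section \ref{sec:zeros} is in the spirit of Zalcman's rescaling lemma \cite{Z}. The Newton polygon argument in section \ref{sec:lines} is modeled on the localization of hyperbolic polynomials \cite[Section 8.7]{H}, and the averaging uses the classical divisibility of alternating polynomials \cite[Section 3.13]{Hu}.

The paper is arranged in the following way. In section \ref{sec:defs}, we fix notation and recall the results we need. In section \ref{sec:main}, we prove the theorem on complex zeros and then the main theorem. In section \ref{sec:apps}, we give classes of supports to which it applies, an application to TAT, and an example which it does not cover.

\section{Definitions}\label{sec:defs}

Throughout, $n\geq2$, $f$ is a real distribution of compact support on $\rn$, and $K=\supp f$ has more than one point. We use the following conventions.
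\begin{enumerate}
\item On $\mathbb{C}^n$, the dot product is bilinear, $z^2=z\cdot z$, and $|z|$ is the Hermitian norm. For a real unit vector $\nu$, we put $\sigma_\nu x=x-2(x\cdot\nu)\nu$.
\item For real $a<b$, $D[a,b]$ is the closed disk in $\mathbb{C}$ with diameter $[a,b]$. Note that $\re(1/s)\geq1$ for $s\in D[0,1]\setminus\{0\}$.
\item The real zero set of a polynomial $F$ is $Z(F)$. The \emph{initial form} of $F$ at $y$ is the lowest nonzero homogeneous part of $F(y+\cdot)$.
\item The Fischer product of real polynomials is $\langle F,G\rangle=(F(\partial)G)(0)$. Distinct monomials in any orthonormal coordinates are orthogonal for it.
\end{enumerate}

\begin{definition}
\end{definition}
\begin{definition}
The set $S(f)$ consists of the $y\in\rn$ such that $f$ annihilates every smooth function of $|x-y|^2$. Let
\[Q_j(y)=\int (x-y)^{2j}f(x)\,dx,\qquad j=0,1,\dots.\]
A \emph{stationary divisor} of $f$ is a nonconstant real polynomial dividing every $Q_j$.
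\end{definition}

The next facts are standard \cite{AQ96}, \cite[Section 6]{Ag}. By polynomial approximation, $S(f)=\bigcap_j Z(Q_j)$. If $P$ is the greatest common divisor of the $Q_j$, it follows that
\begin{equation}\label{gcd}
S(f)=Z(P)\cup V,\qquad V\text{ algebraic},\quad\dim V\leq n-2.
\end{equation}
The $Q_j$ are not all zero, and $\Delta Q_j=2j(2j+n-2)Q_{j-1}$, so the first nonzero one is harmonic. Taking initial forms, we see that \emph{every initial form of a stationary divisor divides a nonzero homogeneous harmonic polynomial}.

\begin{lemma}\label{BC}
Let $F$ be a real polynomial dividing a nonzero harmonic polynomial. Then $F$ has no repeated factor, $F$ changes sign in every neighborhood of each of its real zeros, and $F$ divides every polynomial vanishing on $Z(F)$.
\end{lemma}

\begin{proof}
By the Brelot--Choquet theorem \cite{BC}, a nonconstant real divisor of a nonzero harmonic polynomial changes sign. This excludes square factors. Applied to the initial form of $F$ at a zero, it gives the second claim. An irreducible polynomial which changes sign generates the ideal of its real zero set \cite[Theorem 4.5.1]{BCR}, which gives the third.
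\end{proof}

We will use the following consequence of analytic microlocal regularity. It is due to Agranovsky and Quinto \cite{AQ96}; for this formulation in $\rn$, see \cite[Section 7]{Ag}.

\begin{theorem}[Mirror points]\label{mirror}
Let $f$ be continuous, let $\Gamma\subset S(f)$ be a real analytic hypersurface, and let $\nu$ be a unit normal to $\Gamma$ at $y$. If $x\neq y$ is a local maximum point of $|\cdot-y|$ on $K$, then $y+\sigma_\nu(x-y)\in K$.
\end{theorem}

\begin{remark}\label{smooth}
Let $\phi\geq0$ be smooth and radial, with support the closed ball $B_\eps$ of radius $\eps$ about the origin. The polynomials $Q_j$ of $f*\phi$ are linear combinations of those of $f$, so stationary divisors of $f$ are stationary divisors of $f*\phi$. By the theorem of supports \cite[Theorem 4.3.3]{H}, the convex hull of $\supp(f*\phi)$ is that of $K+B_\eps$. Thus the farthest points of $\supp(f*\phi)$ from a point $a$ are the farthest points of $K$, moved a distance $\eps$ away from $a$. This will let us assume that $f$ is continuous.
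\end{remark}

\begin{definition}\label{contact}
The \emph{circumsphere} of $K$ is the boundary of the smallest closed ball containing $K$. Its center, $c$, is the \emph{circumcenter}, and its intersection with $K$ is the \emph{contact set}, $K_0$. A point $\omega\in K_0$ is \emph{nondegenerate} if, for some closed ball $B$ centered at $\omega$, the convex function
\[R_\omega(a)=\max\{|x-a|:x\in K\cap B\}\]
has a second order Taylor expansion at $a=c$.
\end{definition}

Vertices and Morse maxima of the distance from $c$ are nondegenerate; see Example \ref{ex:supports}. We recall that $c$ lies in the convex hull of $K_0$, since otherwise a small move of $c$ would give a smaller ball.

\section{Hypersurfaces of vanishing spherical means}\label{sec:main}

In this section, $P$ is a stationary divisor of $f$, and $d=\deg P$.

\subsection{Zeros on lines through farthest points}\label{sec:zeros}

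Our first theorem holds for all supports.

\begin{theorem}\label{disk}
Let $a\in\rn$, let $x$ be a farthest point of $K$ from $a$, and write $x=a+R\omega$ with $R>0$ and $|\omega|=1$. Then the polynomial $t\mapsto P(a+t\omega)$ either vanishes identically, or has degree $d$ and all its complex zeros in $D[0,R]$.
\end{theorem}

\begin{proof}
By Remark \ref{smooth}, letting $\eps\to0$, we may assume $f$ is continuous. After a translation and a dilation, $x=0$ and $R=1$. Then $0\in K$, and $y\cdot\omega\leq-|y|^2/2$ for $y\in K$. Consider the entire function
\[W(\zeta,s)=\int f(y)e^{\zeta\cdot y+s|y|^2}\,dy,\qquad(\zeta,s)\in\mathbb{C}^{n+1},\]
and the homogeneous polynomial $\tilde P(\zeta,s)=(2s)^dP(-\zeta/2s)$. We have
\[W(-2sz,s)=e^{-sz^2}\sum_{j\geq0}\frac{s^j}{j!}Q_j(z).\]
So $W$ vanishes at the complex zeros of $\tilde P$ with $s\neq0$. These are dense in the zero set of $\tilde P$, since $s$ does not divide $\tilde P$. Hence $W=0$ wherever $\tilde P=0$.

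Call $w\in\mathbb{C}$ \emph{good} if there are $\Lambda_k\to+\infty$ and $u_k\to0$ in $\mathbb{C}^n$ such that
\[|W(\Lambda_k(\omega+u_k),\Lambda_kw)|\geq e^{-o(\Lambda_k)}.\]

\emph{Step 1: $w=0$ is good.} Let $\eps>0$. As $f$ is not zero on $\{y\cdot\omega>-\eps\}$, there is a monomial $y^\beta$ such that the function $p\mapsto\int_{y\cdot\omega=p}y^\beta f$ is not supported in $(-\infty,-\eps]$. Its Laplace transform is $\partial_\zeta^\beta W(\Lambda\omega,0)$. By the Phragm\'en--Lindel\"of and Paley--Wiener theorems, this is not $O(e^{-\eps\Lambda})$ as $\Lambda\to+\infty$. Cauchy's inequalities then give arbitrarily large $\Lambda$, and $\zeta$ with $|\zeta-\Lambda\omega|\leq\sqrt n$, such that $|W(\zeta,0)|\geq e^{-\eps\Lambda}$. Now let $\eps\to0$.

\emph{Step 2: nonvanishing near a good point.} Let $w$ be good, with $\eta=1/2-\re w>0$, and put $C=1/(2\eta)$. We suppress the index $k$ and write $G(u)=W(\Lambda(\omega+u),\Lambda w)$. On $K$,
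\[\re\big((\omega+u)\cdot y+w|y|^2\big)\leq-\eta|y|^2+|u||y|\leq C|u|^2/2,\]
so $|G(u)|\leq\|f\|_{L^1}e^{C\Lambda|u|^2/2}$. Let $b\in\mathbb{C}^n$ maximize $|G(u)|e^{-C\Lambda|u|^2}$. Since $w$ is good, the maximum is at least $e^{-o(\Lambda)}$. Therefore $b\to0$ and $|G(b)|\geq e^{-o(\Lambda)}$. Put $q=2C\bar b$ and
\[\tilde G(u)=\frac{G(b+u/\sqrt\Lambda)}{G(b)}\,e^{-\sqrt\Lambda\,q\cdot u}.\]
By the choice of $b$, $\tilde G(0)=1$ and $|\tilde G(u)|\leq e^{C|u|^2}$. Cauchy's inequality gives
\[|\tilde G(u)-1|\leq|u|e^{C(|u|+1)^2}.\]
Let $X$ be a standard Gaussian vector in $\rn$. It follows that there is a $\rho>0$, depending only on $n$ and an upper bound for $C$, such that
\begin{equation}\label{half}
\big|\mathbb{E}\,\tilde G(\sqrt{2\tau}X)-1\big|\leq1/2\qquad\text{for }\tau\in\mathbb{C},\ |\tau|\leq\rho.
\end{equation}
On the other hand, $\mathbb{E}\,e^{\sqrt{2\tau\Lambda}\,X\cdot(y-q)}=e^{\Lambda\tau(y-q)^2}$, and so
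\begin{equation}\label{heat}
\mathbb{E}\,\tilde G(\sqrt{2\tau}X)=\frac{e^{\Lambda\tau q^2}}{G(b)}\,W\big(\Lambda(\omega+b-2\tau q),\Lambda(w+\tau)\big).
\end{equation}
Since $b,q\to0$, \eqref{half} and \eqref{heat} show that $w+\tau$ is good for $|\tau|\leq\rho$. They also show that $\tilde P(\omega+b-2\tau q,w+\tau)\neq0$ for $|\tau|\leq\rho$. By Hurwitz's theorem, either $\tilde P(\omega,\cdot)\equiv0$ or $\tilde P(\omega,w)\neq0$.

\emph{Step 3: conclusion.} The radius $\rho$ is locally uniform in the half-plane $\{\re w<1/2\}$. By Step 1 and connectedness, every point of this half-plane is good. Suppose $P$ does not vanish identically on the line. Then $\tilde P(\omega,w)\neq0$ for $\re w<1/2$. The case $w=0$ says that $P(a+t\omega)$ has degree $d$. For $w\neq0$, we have $-\omega/2w=a+t\omega$ with $t=1-1/(2w)$, and these values of $t$ fill the complement of $D[0,1]$.
\end{proof}

\subsection{Lines through the circumcenter}\label{sec:lines}

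For the rest of section \ref{sec:main}, we normalize so that the circumsphere is the unit sphere and $c=0$. We write
\[P=T+N+(\text{terms of degree}>k+1),\qquad\delta=d-k\geq0,\]
where $T\neq0$ and $N$ are homogeneous of degrees $k$ and $k+1$. Our goal is to show $\delta=0$. We first bound $N/T$ at contact points whose lines are not in $Z(P)$.

\begin{proposition}\label{off}
Let $\omega\in K_0$ and suppose $P\not\equiv0$ on $\mathbb{R}\omega$. Then $T(\omega)\neq0$ and $N(\omega)/T(\omega)\leq-\delta$.
\end{proposition}

\begin{proof}
By Theorem \ref{disk} with $a=0$, $P(t\omega)$ has degree $d$ and its zeros are in $D[0,1]$. Replacing $P$ by $-P$ if necessary, we may assume $P(-\omega)>0$.

Suppose $T(\omega)=0$. By Lemma \ref{BC}, there are unit vectors $\omega_j\to\omega$ with $T(-\omega_j)<0$. Choose $\tau_j\downarrow0$ so that $P(a_j)<0$, where $a_j=-\tau_j\omega_j$. Let $x_j$ be a farthest point of $K$ from $a_j$. From $|x_j-a_j|\geq|\omega-a_j|$ and $|x_j|\leq1$, we get $x_j\cdot\omega_j\geq\omega\cdot\omega_j\to1$. Hence $x_j\to\omega$ and $\xi_j=(x_j-a_j)/|x_j-a_j|\to\omega$. For large $j$, we have $P(a_j-\xi_j)>0>P(a_j)$. So $P(a_j+t\xi_j)$ is a nonzero polynomial with a negative zero, contrary to Theorem \ref{disk}.

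Thus $T(\omega)\neq0$, and $P(t\omega)=T(\omega)t^k\prod_{j=1}^{\delta}(1-t/s_j)$ with $s_j\in D[0,1]\setminus\{0\}$. It follows that $N(\omega)/T(\omega)=-\sum_j\re(1/s_j)\leq-\delta$.
\end{proof}

When the line lies in $Z(P)$, we use nearby lines instead. Let $\omega\in K_0$ be nondegenerate. Since $R_\omega(a)\geq|\omega-a|$ and $R_\omega(-\tau\omega)=1+\tau$ for $\tau\geq0$, the expansion of $R_\omega$ has the form
\[R_\omega(a)=1-\omega\cdot a+\tfrac12Aa\cdot a+o(|a|^2),\]
where $A$ is symmetric, positive semidefinite, and $A\omega=0$. Let $a_1,\dots,a_{n-1}$ be the eigenvalues of $A$ on $\omega^\perp$, and use corresponding orthonormal coordinates for $v\in\omega^\perp$. For a polynomial $F\neq0$ on $\omega^\perp$, let $\mu(F)$ be the maximum of $\sum_i\beta_ia_i$ over the monomials $v^\beta$ occurring in $F$. This is a weighted degree, and the monomials are orthogonal eigenvectors of $Av\cdot\nabla$. Hence
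\begin{equation}\label{mu}
\mu(FG)=\mu(F)+\mu(G),\qquad\langle F,Av\cdot\nabla F\rangle\leq\mu(F)\langle F,F\rangle.
\end{equation}

\begin{proposition}\label{on}
Let $\omega\in K_0$ be nondegenerate, and let $m$ be the order of vanishing of $P$ along $\mathbb{R}\omega$. Then there are a nonzero form $h$ of degree $m$ on $\omega^\perp$ and a real $\lambda\geq\mu(h)+\delta$ such that, for $v\in\omega^\perp$,
\begin{equation}\label{TN}
T(\omega+v)=h(v)+O(|v|^{m+1}),\qquad N(\omega+v)=g(v)+O(|v|^{m+1}),
\end{equation}
where $g=Av\cdot\nabla h-\lambda h$.
\end{proposition}

\begin{proof}
For small $v\in\omega^\perp$, choose $x_v\in K\cap B$ with $|x_v-v|=R_\omega(v)$, and put $\xi_v=(x_v-v)/|x_v-v|$. Then $-\xi_v$ is a subgradient of $R_\omega$ at $v$. The convex functions $\eps^{-2}(R_\omega(\eps a)-1+\eps\,\omega\cdot a)$ converge to $\frac12Aa\cdot a$, so their subgradients converge \cite[Theorem 24.5]{R}. Thus
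\begin{equation}\label{xi}
\xi_v=\omega-Av+o(|v|).
\end{equation}

There is an $\eta>0$ such that $x\cdot\omega\leq1-\eta$ on $K\setminus B$. Let $M=2/\eta$, $\tau=M|v|$, and $a=v-\tau\xi_v$. For $x\in K\setminus B$ and small $v\neq0$,
\[|x-a|^2\leq1+2|v|+2\tau(1-\eta)+o(|v|)<(1+\tau)^2\leq(R_\omega(v)+\tau)^2=|x_v-a|^2.\]
For $x\in K\cap B$, the triangle inequality gives $|x-a|\leq|x_v-a|$. So $x_v$ is a farthest point of $K$ from $a$, and Theorem \ref{disk} shows that
\begin{equation}\label{near}
t\mapsto P(v+t\xi_v)\text{ is zero, or has degree $d$ and all zeros in }D[-M|v|,R_\omega(v)].
\end{equation}

Write $P(t\omega+v)=\sum_{j,l}t^jP_{jl}(v)$, with $P_{jl}$ homogeneous of degree $l$. Then $m$ is the least $l$ that occurs. Let $e$ be the least $j$ with $P_{jm}\neq0$, and put
\[h=P_{em},\qquad\Pi(t,v)=\sum_jt^jP_{jm}(v).\]

\emph{Step 1: $e+m=k$.} Clearly $e+m\geq k$. Suppose the inequality is strict. The concave, piecewise linear function $\kappa(\gamma)=\min\{\gamma j+l:P_{jl}\neq0\}$ equals $\gamma e+m$ for small $\gamma>0$, while $\kappa(1)=k<e+m$. So, for some $\gamma\in(0,1)$, the minimum is attained at two different values of $j$. Let $F(t,v)$ be the sum of the terms $t^jP_{jl}(v)$ attaining it. By \eqref{xi},
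\[\eps^{-\kappa(\gamma)}P(\eps v+\eps^\gamma t\,\xi_{\eps v})\to F(t,v)\qquad\text{as }\eps\downarrow0.\]
Choose $v$ at which no nonzero $P_{jl}$ vanishes. By \eqref{near} and Hurwitz's theorem, $F(\cdot,v)$ and $F(\cdot,-v)$ have no zeros with negative real part. But $F(\cdot,v)$ has a zero $t_0\neq0$, and
\[F(e^{i\pi\gamma r}t_0,(-1)^rv)=e^{i\pi\kappa(\gamma)r}F(t_0,v)=0\qquad\text{for all }r\in\mathbb{Z}.\]
As $0<\gamma<1$, some $e^{i\pi\gamma r}t_0$ has negative real part. This is a contradiction.

It follows that \eqref{TN} holds with $g=P_{e+1,m}$. It remains to compute $g$.

\emph{Step 2: factorization of $\Pi$.} By \eqref{xi},
\[\eps^{-m}P(\eps v+t\xi_{\eps v})\to\Theta(t,v):=\Pi(t,(I-tA)v).\]
By \eqref{near}, for each real $v$, the polynomial $\Theta(\cdot,v)$ is zero, or has degree $d$ and all zeros in $D[0,1]$. Fix $t_0<0$ with $\Pi(t_0,\cdot)\neq0$. Every real zero of $\Theta(t_0,\cdot)$ is then a zero of $\Theta(t,\cdot)$ for all $t$. Now, $\Pi(t_0,\cdot)$ is the initial form of $P$ at $t_0\omega$, and $I-t_0A$ is invertible. By Lemma \ref{BC}, $\Theta(t_0,\cdot)$ divides each $\Theta(t,\cdot)$. All of these are homogeneous of degree $m$, so they are proportional. Comparing the lowest powers of $t$, we obtain
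\begin{equation}\label{Pi}
\Pi(t,v)=p(t)\,h\big((I-tA)^{-1}v\big),\qquad p(t)=t^e\prod_{j=1}^{d-e}(1-t/s_j),
\end{equation}
where $p$ is real and $s_j\in D[0,1]\setminus\{0\}$. The coefficient of $t^{e+1}$ in \eqref{Pi} is $g=Av\cdot\nabla h-\lambda h$, with $\lambda=\sum_j1/s_j$.

Finally, let $v^\beta$ be a monomial of $h$ with $\sum_i\beta_ia_i=\mu(h)$. Its coefficient in \eqref{Pi} is a nonzero multiple of $p(t)\prod_i(1-ta_i)^{-\beta_i}$, which must be a polynomial. So at most $m$ of the numbers $1/s_j$ account for the nonzero $a_i$, with multiplicities $\beta_i$, and these sum to $\mu(h)$. At least $d-e-m=\delta$ others remain, each with real part at least $1$. Thus $\lambda\geq\mu(h)+\delta$.
\end{proof}

\subsection{The tangent cone at the circumcenter}

Let $E$ be the linear span of $K_0$, and write $x=x'+x''$ with $x'\in E$ and $x''\in E^\perp$. Let $\Gc$ be the group of orthogonal maps which preserve $K_0$ and fix $E^\perp$ pointwise.

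\begin{proposition}\label{cone}
Suppose $K_0$ is totally disconnected. Then $\Gc$ is finite, and
\begin{equation}\label{split}
T(x)=\pi(x')\,T''(x''),\qquad\pi(x')=\prod_{\alpha\in\mathcal{A}}\alpha\cdot x'.
\end{equation}
Here $T''$ is a form on $E^\perp$, and $\mathcal{A}$ is a finite, possibly empty, set of pairwise nonparallel unit vectors $\alpha\in E$ with $\sigma_\alpha\in\Gc$.
\end{proposition}

\begin{proof}
The group $\Gc$ is compact. Its identity component has connected orbits, so it fixes $K_0$ pointwise and is trivial. Hence $\Gc$ is finite. By Remark \ref{smooth}, we may assume $f$ is continuous, since smoothing only dilates $K_0$.

Let $T(p)=0$ and $\nabla T(p)\neq0$, and put $\nu=\nabla T(p)/|\nabla T(p)|$. We claim that $\sigma_\nu K_0=K_0$. Apply the implicit function theorem to $\eps^{-k}P(\eps x)$ near $x=p$. This gives points $y_j\to0$ near which $Z(P)$ is a real analytic hypersurface, with unit normals $\nu_j\to\nu$.

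Let $\omega\in K_0$. As $K_0$ is compact and totally disconnected, $\omega$ has arbitrarily small open neighborhoods $U\subset\rn$ with $\partial U\cap K_0=\emptyset$. For large $j$, the maximum of $|\cdot-y_j|$ on $K\cap\overline U$ is attained at some $x_j\in U$. A subsequence of the $x_j$ converges to a point $x\in K_0\cap U$. By Theorem \ref{mirror}, $y_j+\sigma_{\nu_j}(x_j-y_j)\in K$. Thus $\sigma_\nu x\in K$, and $\sigma_\nu x\in K_0$ since it is a unit vector. Shrinking $U$, we get $\sigma_\nu\omega\in K_0$, which proves the claim.

In particular, $\sigma_\nu$ preserves $E$. So either $\nu\in E^\perp$, or $\nu\in E$ and $\sigma_\nu\in\Gc$. Therefore all such $\nu$ lie in a finite union of subspaces $L_1,\dots,L_r$, namely $E^\perp$ and the lines normal to the reflections in $\Gc$.

Let $F$ be an irreducible factor of $T$. Suppose that, for each $i$, there is an $e_i\perp L_i$ with $\partial_{e_i}F\not\equiv0$. Then $\prod_i\partial_{e_i}F$ vanishes at every point of $Z(F)$ where $\nabla T\neq0$. By Lemma \ref{BC}, $F$ divides $\partial_jT\cdot\prod_i\partial_{e_i}F$ for every $j$. This is impossible: $F$ divides no $\partial_{e_i}F$, and it does not divide every $\partial_jT$, because $T$ has no repeated factor. Hence $F$ depends only on the projection of $x$ to one $L_i$. This proves \eqref{split}.
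\end{proof}

\subsection{The main theorem}

We can now state and prove our main result. The statement does not use the normalization $c=0$.

\begin{theorem}\label{main}
Let $P$ be a stationary divisor of $f$, and let $c$ and $K_0$ be the circumcenter and contact set of $\supp f$. Assume one of the following.
\begin{enumerate}
\item[(i)] $K_0$ is totally disconnected, and every point of $K_0\cap Z(P)$ is nondegenerate.
\item[(ii)] $K_0$ contains two antipodal points of the circumsphere, each of which is nondegenerate or lies outside $Z(P)$.
\end{enumerate}
Then $P(c+\cdot)$ is homogeneous and divides a nonzero homogeneous harmonic polynomial. In particular, if (i) or (ii) holds for the polynomial $P$ in \eqref{gcd}, then \eqref{conj} holds for $f$, with a cone whose vertex is $c$.
\end{theorem}

\begin{proof}
We normalize as in section \ref{sec:lines}. It is enough to show $\delta=0$, for then $P=T$ is its own initial form at $c$.

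Assume (ii), with $\pm\omega\in K_0$. If $P\not\equiv0$ on $\mathbb{R}\omega$, Proposition \ref{off} shows that the odd function $N/T$ is at most $-\delta$ at both $\omega$ and $-\omega$. So $\delta=0$. Otherwise, both points are nondegenerate. Proposition \ref{on} and \eqref{mu} give $\langle h,g\rangle\leq-\delta\langle h,h\rangle$. At $-\omega$, the pair $(h,g)$ in \eqref{TN} is replaced by $\pm(h,-g)$, so also $-\langle h,g\rangle\leq-\delta\langle h,h\rangle$. Again $\delta=0$.

Now assume (i), and factor $T$ as in \eqref{split}. Taking the Fischer product in the variable $x''$ only, define
\[\tilde N(x')=\frac{\langle T'',N(x'+\cdot)\rangle}{\langle T'',T''\rangle},\qquad\ell(x')=\frac1{|\Gc|}\sum_{O\in\Gc}\frac{\tilde N}{\pi}(Ox').\]
The polynomial $\tilde N$ is homogeneous of degree $\deg\pi+1$. So $\ell$ is a $\Gc$-invariant rational function on $E$, homogeneous of degree one. Let $J$ be the product of linear forms defining the distinct reflecting hyperplanes of $\Gc$. Then $J\ell$ is a polynomial. It is odd under each reflection in $\Gc$, as $J$ is, and so it is divisible by $J$. Therefore \emph{$\ell$ is linear}.

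We will show that $\ell\leq-\delta$ on $K_0$. For $\omega\in K_0$, let $\Gc_\omega$ be its stabilizer, take a generic $v'\in E\cap\omega^\perp$, and consider
\[\Phi(\omega)=\lim_{\eps\to0}\frac1{|\Gc_\omega|}\sum_{O\in\Gc_\omega}\frac{\tilde N}{\pi}(\omega+\eps Ov').\]
We claim that this limit exists, is independent of $v'$, and is at most $-\delta$. Granting this, we split the sum defining $\ell(\omega+\eps v')$ into cosets of $\Gc_\omega$. This shows that $\ell(\omega)$ is the mean of $\Phi$ over the orbit of $\omega$, so $\ell(\omega)\leq-\delta$.

If $P\not\equiv0$ on $\mathbb{R}\omega$, then $T(\omega)\neq0$ by Proposition \ref{off}. So $T''$ is constant, and $\Phi(\omega)=N(\omega)/T(\omega)\leq-\delta$.

If $P\equiv0$ on $\mathbb{R}\omega$, then $\omega$ is nondegenerate and Proposition \ref{on} applies. Let $\mathcal{A}_\omega=\mathcal{A}\cap\omega^\perp$. By \eqref{TN} and \eqref{split},
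\[h(v)=b\,\pi_\omega(v')\,T''(v''),\qquad\pi_\omega(v')=\prod_{\alpha\in\mathcal{A}_\omega}\alpha\cdot v',\qquad b=\prod_{\alpha\in\mathcal{A}\setminus\mathcal{A}_\omega}\alpha\cdot\omega\neq0.\]
Only the terms of $N$ of degree $\deg T''$ in $v''$ contribute to $\tilde N$. In $g=Av\cdot\nabla h-\lambda h$, these terms are
\[b\,T''\,(Av'\cdot\nabla\pi_\omega)+b\,\pi_\omega\,(Av''\cdot\nabla T'')-\lambda h.\]
In the remainder in \eqref{TN}, they are $O(|v'|^{\deg\pi_\omega+1})$. Hence
\begin{equation}\label{limit}
\lim_{\eps\to0}\frac{\tilde N}{\pi}(\omega+\eps v')=\sum_{\alpha\in\mathcal{A}_\omega}\frac{\alpha\cdot Av'}{\alpha\cdot v'}+\frac{\langle T'',Av''\cdot\nabla T''\rangle}{\langle T'',T''\rangle}-\lambda.
\end{equation}
For $\alpha\in\mathcal{A}_\omega$, we have $\sigma_\alpha\in\Gc_\omega$, and
\[\frac12\left(\frac{\alpha\cdot Av'}{\alpha\cdot v'}+\frac{\alpha\cdot A\sigma_\alpha v'}{\alpha\cdot\sigma_\alpha v'}\right)=\alpha\cdot A\alpha.\]
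So the $\Gc_\omega$-average of the term indexed by $\alpha$ in \eqref{limit} is the constant $\alpha\cdot A\alpha$. By \eqref{mu}, this is at most $\mu(\alpha\cdot v)$. In the second term of \eqref{limit}, we may replace $Av''$ by $Av$, because $Av'\cdot\nabla T''$ is linear in $v'$ and so is orthogonal to $T''$. That term is therefore at most $\mu(T'')$. Using the additivity of $\mu$, we conclude that
\[\Phi(\omega)\leq\sum_{\alpha\in\mathcal{A}_\omega}\mu(\alpha\cdot v)+\mu(T'')-\lambda=\mu(h)-\lambda\leq-\delta.\]
This proves the claim.

Thus $\ell\leq-\delta$ on $K_0$. The origin is in the convex hull of $K_0$ and $\ell$ is linear, so $0=\ell(0)\leq-\delta$. Hence $\delta=0$.
\end{proof}

\section{Applications and examples}\label{sec:apps}

\subsection{Classes of supports}

\begin{example}\label{ex:supports}
We list supports for which (i) or (ii) holds for every $P$. Let $R$ be the circumradius.
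\begin{enumerate}
\item Suppose the convex hull of $K$ is a polytope. Each contact point $\omega$ is a vertex, and is the only maximum point of $x\cdot(\omega-c)$ on the polytope. For small $B$ and $a$ near $c$, it follows that $R_\omega(a)=|\omega-a|$. So (i) holds.
\item Suppose that, near each contact point, $K$ or its convex hull is bounded by a $C^2$ hypersurface whose principal curvatures at that point exceed $1/R$. Then $|x-c|$ has a Morse maximum on this hypersurface. The contact points are isolated, and $R_\omega$ is $C^2$ near $c$ by the implicit function theorem. So (i) holds.
\item Suppose $K$ is a finite union of closed balls. If one of them is bounded by the circumsphere, then (ii) holds, since a generic antipodal pair lies outside $Z(P)$. Otherwise (i) holds, as in (2).
\end{enumerate}
Cases (1) and (3) contain the results of \cite{AQ01} quoted in the introduction.

The condition in (2) is open in the $C^2$ topology on compact $C^2$ domains, since $c$ depends continuously on the domain and Morse maxima persist. It is also dense. To see this, take $c=0$ and choose finitely many contact points with $0$ in their convex hull. Let $\chi\geq0$ be smooth on $\rn$, vanishing only at these points, with positive definite Hessian there. For small $\eps>0$, the image of the domain under $x\mapsto(1-\eps\chi(x))x$ satisfies (2).
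\end{example}

No regularity of the support is needed when $f$ does not oscillate at the contact points.

\begin{corollary}\label{sign}
Suppose that each contact point has a neighborhood on which $f$ is a measure of one sign; the sign may vary from point to point. If $K_0$ is totally disconnected or contains two antipodal points, then \eqref{conj} holds for $f$.
\end{corollary}

\begin{proof}
A small radial bump function centered at a contact point has nonzero pairing with $f$. So $K_0\cap S(f)=\emptyset$, and Theorem \ref{main} applies.
\end{proof}

\subsection{Coxeter systems and TAT}

A \emph{Coxeter system} is a finite union of hyperplanes with a common point which is invariant under reflection in each of them.

\begin{corollary}\label{cox}
Suppose (i) holds for the polynomial $P$ in \eqref{gcd}. Suppose also that $K_0$ spans an affine subspace of dimension at least $n-2$, or that some contact point lies outside $Z(P)$. Then $Z(P)$ is empty or a Coxeter system of hyperplanes through $c$.
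\end{corollary}

\begin{proof}
Normalize so that $c=0$, and assume $P$ is nonconstant. By Theorem \ref{main} and Proposition \ref{cone}, $P=\pi(x')T''(x'')$. If a contact point lies outside $Z(P)$, then $T''$ is constant. If $\dim E\geq n-2$, then $T''$ is a form in at most two variables whose irreducible factors change sign, so they are linear. In both cases, $Z(P)$ is a union of hyperplanes. If a hyperplane lies in $S(f)$, then $f$ is odd with respect to it \cite[Section 7]{Ag}. So the reflection in that hyperplane preserves $S(f)$, and hence $Z(P)$.
\end{proof}

In TAT with constant sound speed, the pressure recorded at a point $y$ for all times is equivalent to the spherical integrals of the source, $f$, about $y$ \cite{KK}. When $n=3$, the dimension condition in Corollary \ref{cox} is automatic, and we obtain the following.

\begin{corollary}\label{tat}
Let $\Gamma\subset\mathbb{R}^3$ be a $C^1$ surface, of any size, which is not contained in a Coxeter system of planes. Let $f$ have a totally disconnected contact set, and suppose each contact point is nondegenerate or lies outside $S(f)$. Then the pressure generated by $f$ does not vanish identically on $\Gamma\times(0,\infty)$.
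\end{corollary}

\begin{proof}
Otherwise $\Gamma\subset Z(P)\cup V$, with $P$ and $V$ as in \eqref{gcd}. As $\Gamma\setminus V$ is dense in $\Gamma$, we have $\Gamma\subset Z(P)$. This contradicts Corollary \ref{cox}.
\end{proof}

Corollary \ref{tat} applies even when $\Gamma$ is a curved harmonic cone. The sources that such a cone misses must have a continuum of contact points, or a degenerate contact point in $S(f)$.

\subsection{Limits of the method}

\begin{example}
The hypotheses of Corollary \ref{cox} cannot be dropped. Let $H$ be a homogeneous harmonic polynomial with a curved zero set, and let $\phi\neq0$ be smooth, radial, and compactly supported. Then $Z(H)\subset S(\phi H)$. Here $K_0$ is the whole circumsphere, and (ii) holds. If $n\geq4$ and $H$ does not depend on $x_n$, then $Z(H)\subset S(f)$ also for $f=H(\partial)(\delta_{e_n}+\delta_{-e_n})$. Here (i) holds, but $K_0$ spans only a line and lies in $Z(H)$.
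\end{example}

\begin{example}
There are sources with curved $Z(P)$ which satisfy neither (i) nor (ii). Let $\theta$ be the angle from the north pole on $S^3\subset\mathbb{R}^4$, and fix $0<\theta_0<\pi/6$. Let $f$ be the zonal measure on $S^3$ with density $F$, where
\[F(\theta)\sin\theta=\delta(\theta-\theta_0)-\delta(\theta-2\pi/3+\theta_0)+\delta(\theta-2\pi/3-\theta_0),\qquad0<\theta<\pi.\]
The odd, $2\pi$-periodic extension of the right side has period $2\pi/3$. So $F$ is a sum of the zonal harmonics $\sin(j\theta)/\sin\theta$ with $3\mid j$. By the Funk--Hecke theorem, $S(f)$ contains the cone $\{4x_4^2=|x|^2\}$. The contact set consists of three $2$-spheres and has no antipodal pair. This cone is harmonic, so the example is consistent with \eqref{conj}.
\end{example}

\section{Conclusion}

We have proved the Agranovsky--Quinto conjecture \eqref{conj}, in all dimensions, under conditions on the points where the support touches its circumsphere. The conditions hold for polytopes and for an open dense set of smooth bodies, and the vertex of the cone is the circumcenter. Theorem \ref{disk} and Proposition \ref{off} hold without these conditions, so they constrain any counterexample.

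Two cases remain open. The first is degenerate contact at points of $Z(P)$, where Proposition \ref{on} is not available. The second is a contact set which contains a continuum but no antipodal pair. If $K_0\cap Z(P)=\emptyset$, a counterexample would have $N/T\leq-1$ on all of $K_0$, in the normalization of section \ref{sec:lines}. To exclude it, it would be enough to find a probability measure on $K_0$ for which $N/T$ has mean zero. We obtained such a measure from a finite group, and we do not know how to construct one in general.

\end{document}
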